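\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Alb}{\mathbb{A}}
\newcommand{\tG}{\widetilde G}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Closure numbers of exceptional groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closure number of a finite group is the least $k$ for which all of its faithful actions are $k$-closed. We determine this number for all but finitely many finite simple exceptional groups of Lie type. For large $q$ it equals $4$ for ${}^3D_4(q)$, ${}^2E_6(q)$ and $E_7(q)$, and for $E_6(q)$ when $q$ is not prime or $q\equiv1\pmod 3$. It equals $3$ in all other cases, including $G_2(q)$, $F_4(q)$ and $E_8(q)$. For every $q$, these values are lower bounds, the closure number is at most $5$, and the Suzuki and Ree groups are totally $3$-closed. Up to finitely many groups, this answers a question of Freedman, Giudici and Praeger and classifies the totally $3$-closed exceptional groups.
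\end{abstract}

\maketitle

\section{Introduction}

For $G\leq\Sym(\Omega)$ and $k\geq1$, Wielandt's $k$-closure $G^{(k),\Omega}$ is the group of all permutations of $\Omega$ that preserve each $G$-orbit on $\Omega^k$ \cite{Wielandt}. The action is $k$-closed if this group is $G$. A finite group is totally $k$-closed if all of its faithful actions are $k$-closed, and its closure number $k(G)$ is the least such $k$.

Arezoomand, Iranmanesh, Praeger and Tracey showed that $k(G)\geq3$ for every simple group of Lie type \cite{AIPT}. Problem~20.2 of the Kourovka Notebook \cite{Kourovka} asks whether equality ever holds. Gong, Yang and Zeng \cite{GYZ} recently showed that it does. They proved that $\PSL_2(q)$ has closure number $3$ exactly for the primes $q\geq7$, and $\PSL_3(q)$ exactly for the primes $q\not\equiv1\pmod3$. Their paper is confined to the linear groups.

For the exceptional groups of Lie type, Freedman, Giudici and Praeger deduced $k(G)\leq7$ from bounds on base sizes, and asked for the sharp bound \cite[Question~2]{FGP}. To our knowledge, the closure number had not been determined for any of these groups. We determine it for all but finitely many of them. The Tits group is counted among the exceptional groups. Put
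\[
\kappa(G)=\begin{cases}
4&\text{if $G$ is ${}^3D_4(q)$, ${}^2E_6(q)$, or $E_7(q)$ with $q>2$,}\\
4&\text{if $G=E_6(q)$, and $q$ is not prime or $q\equiv1\pmod3$,}\\
3&\text{for every other simple exceptional group.}
\end{cases}
\]

\begin{theorem}\label{main}
There is an absolute constant $q_0$ such that the following hold for every finite simple exceptional group $G$ of Lie type over $\FF_q$.
\begin{enumerate}
\item[\textup{(1)}] We have $\kappa(G)\leq k(G)\leq5$.
\item[\textup{(2)}] If $G$ is ${}^2B_2(q)$, ${}^2G_2(q)$ or ${}^2F_4(q)'$, then $k(G)=3$.
\item[\textup{(3)}] If $q\geq q_0$, then $k(G)=\kappa(G)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Apart from finitely many groups, the sharp bound is therefore $4$. There is no restriction on the characteristic. We do not compute $q_0$, and for the finitely many groups not covered by (2) or (3) we prove only (1). The condition for $E_6(q)$ to be totally $3$-closed is the same as the one found for $\PSL_3(q)$ in \cite{GYZ}.
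\end{remark}

We outline the proof. Bases alone are not enough, since $E_8(q)$ has a primitive action of base size $5$, and $E_6(q)$ has one of base size $6$ \cite{BGS,Burness}. Let $H\leq M<G$ with $M$ maximal. The action on $G/H$ can fail to be $k$-closed in two ways. Its closure may induce an outer automorphism on $G/M$, or it may contain a nontrivial permutation that fixes every fiber of $G/H\to G/M$. The second possibility is the main difficulty, because $H$ is arbitrary.

Two ideas deal with it. First, triples on a line of the building show that a minimal fiber-preserving group either centralizes $G$ or has orbits whose length is a power of the characteristic. Second, the Weyl groups of types $G_2$, $F_4$, $E_6$ and $E_8$ contain an element $w$ with $1+w+w^2=0$. A parabolic subgroup and its images under $w$ and $w^2$ meet in a Levi subgroup with the same property. Induction then produces, for every subgroup of $G$, three conjugates whose intersection excludes both alternatives.

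The nonparabolic steps rest on the generic base sizes of Burness, Guralnick and Saxl \cite{BGS}, and this is the main reason for taking $q$ large. The lower bounds come from normal forms for triples of long root subgroups and for triples of points in the minuscule geometries. Several of the results we quote depend on the classification of finite simple groups.

Section~\ref{sec:prelim} contains the reductions, and Section~\ref{sec:three} studies intersections of three conjugates. Sections~\ref{sec:3closed} and~\ref{sec:4closed} prove the upper bounds $3$ and $4$. Section~\ref{sec:negative} gives the lower bounds and completes the proof of Theorem~\ref{main}.

\section{Definitions and reductions}\label{sec:prelim}

Actions are on the right, and $[g,t]=g^{-1}g^t$. A permutation lies in $G^{(k),\Omega}$ exactly when it agrees with some element of $G$ on each $k$-tuple. For $k\geq2$, the closure preserves every orbit and every invariant partition, and induces on each a subgroup of the corresponding $k$-closure \cite[Section~2]{FGP}.

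Unless stated otherwise, $G$ is a simple exceptional group over $\FF_q$, of characteristic $p$. We write $\tG=\bar G^F$ and $G=\tG'$, where $\bar G$ is adjoint and $F$ is a Steinberg endomorphism. Bars denote algebraic groups, $W$ is the Weyl group, and nodes are numbered as in Bourbaki. In types $E_6$ and $D_4$, we write $\gamma$ for the standard graph automorphism with centralizer $F_4$ or $G_2$, respectively.

The words ``$q$ is large'' and the symbols $O$, $o$ and $\ll$ refer to absolute constants. The varieties we use fall into finitely many families defined uniformly in $p$, so they have bounded degree. Hence a generic property of tuples in $\bar G$, or in a unipotent radical, holds for all but a proportion $O(1/q)$ of the rational tuples.

\begin{definition}
Let $k\geq3$ and let $M$ be a maximal subgroup of $G$. We consider two conditions on $M$.
\begin{enumerate}
\item[$(A_k)$] If $G<X\leq\Aut(G)$, the index $|X:G|$ is prime, and $X$ preserves the class of $M$, then some $k$-tuple in $G/M$ is fixed by no element of $X\setminus G$.
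\item[$(B_k)$] For every $H\leq M$, the group $G^{(k),G/H}$ acts faithfully on the set of fibers of $G/H\to G/M$.
\end{enumerate}
\end{definition}

Each condition for $k$ implies the same condition for $k+1$.

\begin{proposition}\label{prop:reduction}
If every maximal subgroup of $G$ satisfies $(A_k)$ and $(B_k)$, then $G$ is totally $k$-closed.
\end{proposition}

\begin{proof}
By Praeger and Saxl \cite{PS}, for $k\geq3$ a primitive group and its $k$-closure have the same socle, unless the group is $k$-transitive, is $A_7$ of degree $15$, or preserves a nontrivial product decomposition. None of these exceptions applies to $G$. Thus $G^{(k),G/M}\leq\Aut(G)$ for every maximal subgroup $M$. If $G<X\leq G^{(k),G/M}$, then the stabilizer in $X$ of any $k$-tuple covers $X/G$. So $(A_k)$ shows that $G/M$ is $k$-closed, and $(B_k)$ extends this to every faithful transitive action.

Suppose that some faithful action is not $k$-closed. Then an element of its closure is trivial on one nonsingleton orbit $\Omega_1$ and nontrivial on another orbit $\Omega_2$. The $G$-conjugates of this element generate a group that is trivial on $\Omega_1$ and induces $G$ on $\Omega_2$. Hence $G_{\alpha,\beta}$ is transitive on $\Omega_2$ for all $\alpha,\beta\in\Omega_1$. If $M$ is a maximal subgroup containing $G_\alpha$, then every $M\cap M^g$ is a factor in a proper factorization of $G$.

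By Hering, Liebeck and Saxl \cite{HLS}, such factorizations exist only for $G_2(3^f)$, $G_2(4)$ and $F_4(2^f)$. In their list every factor is nonsolvable, and a factor contained in another has index at most $3$ in it. Thus the last term of the derived series of $M$ is nontrivial and lies in every $M^g$. This contradicts simplicity.
\end{proof}

For a subgroup $K$ of a group and automorphisms $a,b$ of that group, put
\[S(K;a,b)=\{g\in K: g^a\in K,\ g^b\in K\}.\]

Whenever $(B_k)$ fails, we use the following notation. Choose $H$ for which it fails, and let $N$ be a minimal nontrivial $G$-invariant subgroup of the kernel of $G^{(k),G/H}$ on $G/M$. Let $x_1\in G/M$ be the point fixed by $M$, and let $\Delta$ be the fiber over $x_1$. Let $B\subseteq\Delta$ be an $N$-orbit, and let $K\leq M$ be its stabilizer in $G$. The $N$-orbits form a block system, so $|B|>1$. If $G$ centralizes $N$, then $N$ has prime order, and we call $N$ \emph{central}. In that case $\alpha^g=\alpha^{\theta(g)}$, for $\alpha\in B$, defines a homomorphism $\theta:K\to N$.

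\begin{lemma}\label{lem:basic}
Suppose that $(B_k)$ fails for $M$.
\begin{enumerate}
\item[\textup{(i)}] The intersection of $K$ with any $k-1$ conjugates of $K$ is transitive on $B$. In particular, $G/M$ has no base of size $k$.
\item[\textup{(ii)}] If $N$ is central, $\sigma\in N$ and $a,b\in G$, then some $g\in S(K;a,b)$ satisfies $\theta(g)=\theta(g^a)=\theta(g^b)=\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $G$ that agrees with $\sigma\in N$ on $k$ points stabilizes their $N$-orbits. This gives (i). For (ii), use the points $\alpha$, $\alpha^{a^{-1}}$ and $\alpha^{b^{-1}}$, where $\alpha\in B$.
\end{proof}

The statement about bases is in \cite[Section~2]{FGP}. The next two lemmas apply when there is no such base.

\begin{lemma}\label{lem:transport}
Suppose that $(B_3)$ fails for $M$. Let $t\in G\setminus M$, let $x_2=x_1^{t^{-1}}$, and let $x_3\in G/M$. Suppose that a $p$-subgroup $R\leq M$ contains $[g,t]$ for every $g\in G_{x_1,x_2,x_3}$. Then $N$ is central or $|B|$ is a power of $p$.
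\end{lemma}

\begin{proof}
Let $\sigma\in N$ and $\alpha\in\Delta$. Choose $g\in G$ agreeing with $\sigma$ on $\alpha$, on $\alpha^{t^{-1}}$, and on a point over $x_3$. Then $g\in G_{x_1,x_2,x_3}$, and
\[(\alpha^\sigma)^{[\sigma,t]}=\alpha^{t^{-1}\sigma t}=\alpha^{t^{-1}gt}=(\alpha^\sigma)^{[g,t]}.\]
Hence the normal subgroup $[N,t]$ of $N$ preserves every $R$-orbit on $\Delta$. A nonempty intersection of an $R$-orbit with an $N$-orbit is an orbit of a subgroup of $R$. The orbits of $[N,t]$ within one $N$-orbit all have the same length, so this length is a power of $p$.

Let $N_0$ be the product of all normal subgroups of $N$ whose orbits on $\Delta$ have $p$-power length. Then $N_0$ has the same property, and $M$ normalizes it. Since $[N,t]\leq N_0$, so does $t$. Thus $N_0$ is invariant under $\langle M,t\rangle=G$. If $N_0=N$, then $|B|$ is a power of $p$. Otherwise $N_0=1$, so $t\in C_G(N)$, and $C_G(N)=G$ by simplicity.
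\end{proof}

\begin{lemma}\label{lem:fiber}
Let $x_1,\dots,x_k\in G/M$ lie in one orbit of $C_G(D)$, where $D$ is their pointwise stabilizer and $M=G_{x_1}$. Suppose that $D$ induces a $k$-closed group on every set on which it acts. Suppose also that $M$ has a quasisimple subgroup $L_0>D$ with $D\cap Z(L_0)=1$. Then $M$ satisfies $(B_k)$.
\end{lemma}

\begin{proof}
Suppose not, and let $\sigma\in N$. Choose $t_i\in C_G(D)$ with $x_1^{t_i}=x_i$ and $t_1=1$. For $\alpha_1,\dots,\alpha_k\in\Delta$, some $g\in G$ agrees with $\sigma$ on the points $\alpha_i^{t_i}$. Then $g\in D$, so
\[\alpha_i^{t_i\sigma}=\alpha_i^{gt_i}\qquad(1\leq i\leq k).\]
Taking all $\alpha_i$ equal gives $\alpha^{t_i\sigma}=\alpha^{\sigma t_i}$ for every $\alpha\in\Delta$. For arbitrary $\alpha_i$, the display now reads $\alpha_i^\sigma=\alpha_i^g$. Thus $N^\Delta$ lies in the $k$-closure of $D^\Delta$, which is $D^\Delta$.

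So $N^\Delta$ is a normal subgroup of $L_0^\Delta$ contained in $D^\Delta$. If $L_0^\Delta\neq1$, then it is quasisimple, and $D^\Delta$ is a proper subgroup meeting its center trivially. In either case $N^\Delta=1$, contrary to $|B|>1$.
\end{proof}

We recall some facts about a maximal parabolic subgroup $P=QL$, with unipotent radical $Q$ and Levi subgroup $L$. Let $x\in G/P$ be the point fixed by $P$.

Suppose that $G$ is not a Suzuki or Ree group and that $P$ corresponds to an orbit of $e$ nodes. The subgroup of type $A_1(q^e)$ at these nodes has an orbit $\PP^1(\FF_{q^e})$ through $x$. The images of this orbit are the \emph{lines} of $G/P$. Two points lie on at most one line.

Suppose that $P$ is conjugate to its opposite, and let $y$ be the point opposite $x$ that is fixed by $L$. The group $Q$ is regular on the points opposite $x$. Thus, for $u,v\in Q$,
\begin{equation}\label{eq:opposite}
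G_{x,y,y^u,y^v}=C_L(u,v).
\end{equation}
If $y^u$ is opposite $y$, then these four points lie in one orbit of the centralizer of their stabilizer. Indeed, the stabilizer commutes with $u$, with $v$, and with the unique element of $O_p(G_{y^u})$ that takes $y$ to $x$.

\section{Intersections of three conjugates}\label{sec:three}

In this section $q$ is large. We exclude the Suzuki and Ree groups, and we allow $G$ to be $A_2(q)$ or $D_4(q)$. Put $\omega=\gamma^{\pm1}$ if $G=D_4(q)$, and $\omega=1$ otherwise.

\subsection{Nonparabolic subgroups}
Let $M$ be a nonparabolic maximal subgroup of a group between $G$ and $\tG$, with $G\nleq M$. By \cite[Theorem~8]{LSsurvey} and the tables in \cite[Chapter~8]{BHR}, one of the following holds:
\begin{enumerate}
\item[(a)] $|M|$ is bounded;
\item[(b)] $M\leq\bar G^{F_1}$, where $F_1^s=F$ for a prime $s$;
\item[(c)] $M$ has bounded index in $\bar M^F$, where $\bar M$ is an $F$-stable reductive subgroup of positive dimension from a known list.
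\end{enumerate}
We call $M$ and $\bar M$ \emph{special} if (c) holds and $(\bar G,\bar M)$ is $(D_4,B_3)$, $(F_4,B_4)$, $(F_4,C_4)$ or $(E_6,F_4)$. Otherwise we call $M$ \emph{ordinary}.

\begin{proposition}\label{prop:ordinary}
If $M$ is ordinary, then $S(M;a,b)=1$ for all but a proportion $o(1)$ of the pairs $(a,b)\in G\omega\times G\omega^2$.
\end{proposition}

\begin{proof}
Case (a) is clear, since the sizes of the nontrivial classes tend to infinity.

In case (b), let $\ell$ be the rank of $\bar G$. The group $M$ meets $O(q^{\ell/2})$ classes of $\bar G$ of elements of prime order. Such a class, of dimension $d$, contains $O(q^{d/2})$ elements of $M$. Each of these lies in $S(M;a,b)$ with probability $O(q^{-d})$. The result follows because $d>\ell$.

In case (c), it suffices to show that $S(\bar M;a,b)$ is generically trivial. For exceptional $\bar G$ this is \cite[Theorem~7]{BGS}, which gives generic base size at most $3$ for all these subgroups except the special ones, where it is $4$.

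For $A_2$ and $D_4$ we use the method of that paper. It is enough that
\begin{equation}\label{eq:dimension}
\sum_{i=0}^2\dim\bigl(g^{\bar G}\cap\bar M^{\omega^i}\bigr)<2\dim g^{\bar G}
\end{equation}
for every $g$ of prime order. Indeed, the triples of cosets fixed by some conjugate of $g$ then lie in a proper subvariety. There are only countably many such classes, and we may work over an uncountable field.

For $A_2$, the group $\bar M^\circ$ is a torus or $A_1$. Each summand is at most $2$, while $\dim g^{\bar G}\geq4$. For $D_4(q)$ and ${}^3D_4(q)$, the type of $\bar M^\circ$ is one of
\[A_3T_1,\quad B_1B_2,\quad G_2,\quad A_1^4,\quad A_2T_2,\quad A_2,\quad T_4.\]
Jordan forms on the natural module give the following bounds.
\[
\begin{array}{c|cccc}
\dim g^{\bar G}&10&12&16\text{ or }18&\geq20\\ \hline
\dim(g^{\bar G}\cap\bar M)\leq&6&7&10&12
\end{array}
\]
There is one exception. The classes of dimension $12$ fall into three families, which triality permutes cyclically. For $A_3T_1$, the intersection has dimension $8$ for one family and at most $6$ for the other two. This subgroup occurs only for $G=D_4(q)$, where the sum in \eqref{eq:dimension} is then at most $20$. Thus \eqref{eq:dimension} always holds.
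\end{proof}

For the special subgroups we use the split octonions $\OO$ and the Albert algebra $\Alb=H_3(\OO)$; see \cite{SV}. Let $e_1,e_2,e_3$ be the diagonal idempotents, and let $\Alb_0$ be the subalgebra of symmetric matrices with scalar entries. The adjoint group $E_6$ is the group of norm similarities modulo scalars. Its subgroup $F_4=\Aut(\Alb)$ is the stabilizer of $\langle1\rangle$. In $F_4$, the stabilizer of $e_1$ is $B_4$, and the pointwise stabilizer of $\Alb_0$ is $G_2=\Aut(\OO)$. The group $\SL_3$ acts by $m\mapsto h^{\mathsf T}mh$ and centralizes $G_2$.

\begin{lemma}\label{lem:special}
Let $G$ be untwisted and let $\bar M$ be special. There are $a\in\tG\omega\setminus\bar M$ and $b\in\tG\omega^2$ such that $S(\bar M;a,b)$ is a group of type $G_2$ centralized by $a$ and $b$.
\end{lemma}

\begin{proof}
By Lang's theorem we may conjugate $\bar M$ into standard position by $\tG$. In $D_4$, up to triality, $\bar M$ is the stabilizer of $\langle1\rangle\leq\OO$. Its three images under triality meet in $\Aut(\OO)$, so we take $a=\omega$ and $b=\omega^2$.

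In $F_4$, a graph automorphism reduces us to $\bar M=B_4$. Choose nonzero $c,s\in\FF_q$ with $c^2+s^2=1$. Let $a^{-1},b^{-1}\in\SL_3(q)$ act as $\left(\begin{smallmatrix}c&s\\-s&c\end{smallmatrix}\right)$ on the coordinates $1,2$ and $1,3$, respectively. They lie in $F_4(q)$. The Peirce components of the two images of $e_1$, taken relative to $e_1$, generate $\Alb_0$.

In $E_6$, choose $a^{-1},b^{-1}\in\SL_3(q)$ taking $1$ to matrices of nonzero trace, the first diagonal with distinct entries and the second with no zero entry. An automorphism of $\Alb$ that fixes the lines they span fixes the matrices themselves, and hence fixes $\Alb_0$ pointwise.
\end{proof}

\subsection{Arbitrary subgroups}
Let $\bar Y$ be a connected reductive group, split over $\FF_q$, with connected center. Assume that it has semisimple rank at most $8$ and at most one factor of type $D_4$. Let $w$ be an $\FF_q$-automorphism normalizing a split maximal torus $\bar T$. We call $(\bar Y,w)$ \emph{admissible} if
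\[t\,t^w\,t^{w^2}=1\qquad\text{for all }t\in\bar T.\]
Then $\alpha+\alpha^w+\alpha^{w^2}=0$ for every root $\alpha$, so $w$ normalizes each simple factor. The irreducible root systems with such an automorphism are $A_2$, $G_2$, $D_4$, $F_4$, $E_6$ and $E_8$. On a factor of type $D_4$ the automorphism $w$ lies in a triality coset, and on the other factors it is inner.

Put $Y=\bar Y^F$. Since the center is connected, $Y$ maps onto the product of the finite adjoint groups of the simple factors. Elements of the cosets $Yw$ and $Yw^2$ can therefore be prescribed factor by factor.

\begin{proposition}\label{prop:descent}
Let $(\bar Y,w)$ be admissible and let $K\leq Y$. There are $a\in Yw$ and $b\in Yw^2$ such that $S=S(K;a,b)$ has a normal subgroup $R$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $R$ is a central product, possibly empty, of quasisimple Chevalley groups over $\FF_q$.
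\item[\textup{(ii)}] $S/R$ is abelian of exponent dividing $q-1$.
\item[\textup{(iii)}] $g\,g^a\,g^b\in R$ for every $g\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the semisimple rank, and we may replace $K$ by a $Y$-conjugate. Suppose that $K$ lies in an $F$-stable subgroup $\bar M$, and that $a_0\in Yw$ and $b_0\in Yw^2$ normalize $\bar E=S(\bar M;a_0,b_0)$. Put $E=\bar E^F$. For $a\in Ea_0$ and $b\in Eb_0$ we have $S(\bar M;a,b)=\bar E$, and so
\begin{equation}\label{eq:descent}
S(K;a,b)=S(K\cap E;a,b).
\end{equation}

Suppose first that $K$ lies in a proper $F$-stable parabolic subgroup $\bar M$. We may assume that $\bar M$ is defined by a cocharacter $\lambda$ of $\bar T$. Since $\lambda+\lambda^w+\lambda^{w^2}=0$, a root that is nonnegative on two of these cocharacters, and positive on one of the two, is negative on the third. Hence $\bar E=S(\bar M;w,w^2)$ is the Levi subgroup centralizing all three cocharacters. Its semisimple rank is smaller than that of $\bar Y$, and is at most $6$. Thus $(\bar E,w)$ is admissible, and we finish by induction and \eqref{eq:descent}.

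Suppose next that the image of $K$ in some adjoint simple factor lies in a special subgroup. Let $\bar M$ be the preimage of that subgroup. Choose $a_0,b_0$ acting on this factor as in Lemma~\ref{lem:special}, and as $w,w^2$ on the other factors. Then $\bar E$ is the product of $Z(\bar Y)$, the other factors, and a group $G_2$ centralized by $a_0$ and $b_0$. Let $n\in G_2(q)$ represent an element of order $3$ of its Weyl group. Then $(\bar E,na_0)$ is admissible, and $b_0$ acts on $\bar E$ as $a_0^2$. Induction applies again.

In the remaining case, let $T_i$ be the socle of the $i$th finite adjoint factor. Call $i$ \emph{full} if the image of $K$ in this factor contains $T_i$. If $i$ is not full, then the image lies in an ordinary subgroup. By Proposition~\ref{prop:ordinary}, we can choose the $i$th components of $a$ and $b$ so that $S$ has trivial image there. Thus $S\leq K_0$, where $K_0$ is the kernel of $K$ on the factors that are not full.

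The image of $K_0$ in a full factor is trivial or contains $T_i$. By Scott's lemma, the last term of the derived series of $K_0$ maps onto a direct product of diagonal subgroups of $\prod T_i$ with disjoint supports. Within one support, any component of an element of $K_0$ determines the other components, because that element normalizes the diagonal subgroup.

Consider a support containing distinct indices $i$ and $j$. Its factors have type $A_2$ or $G_2$, so $w$ is inner on them. Let $a,b$ act on factor $j$ as two generators of $T_j$, and trivially on the other factors of this support. If $g\in S$, then $g$, $g^a$ and $g^b$ lie in $K_0$ and have the same $i$th component. They therefore have the same $j$th component, which must be trivial. Hence $S$ is trivial on the whole support.

On all remaining factors let $a,b$ act as $w,w^2$. Let $\bar E$ be the product of $Z(\bar Y)$ and the simple factors that form supports of size one, and put $R=O^{p'}(\bar E^F)$. We have shown that $S\leq\bar E^F$. The group $R$ lies in $K$ and is normalized by $a$ and $b$, so $R\leq S$. Finally, $\bar E^F=R\,(\bar T\cap\bar E)^F$, and $a,b$ act on $\bar E$ as $w,w^2$. This proves (i)--(iii).
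\end{proof}

\section{The totally $3$-closed groups}\label{sec:3closed}

\subsection{The Suzuki and Ree groups}
These groups can be treated by bases, for every $q$.

\begin{theorem}\label{thm:ree}
The simple groups ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)'$ are totally $3$-closed.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:basic}, it suffices to show that every primitive almost simple group with such a socle has a base of size at most $3$. For nonparabolic actions and for the groups of rank one, this is contained in \cite[Theorems~3 and~4]{BLS}.

Let $QL$ be a maximal parabolic subgroup of ${}^2F_4(q)$, and let $\phi$ generate the field automorphisms. By \eqref{eq:opposite}, we need $u\in Q$ with trivial centralizer in $L\langle\phi\rangle$. We have $|Q|\geq q^{10}$, and $L$ is the product of $C_{q-1}$ with ${}^2B_2(q)$ or $\SL_2(q)$. Thus $|L|<q^6$, and $L$ has fewer than $q^3$ involutions.

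The group $Q$ has $L$-invariant elementary abelian sections of total order at least $q^8$ that are free modules for each involution of $L$. So an involution centralizes at most $q^{-4}|Q|$ elements. An element of $L$ of odd prime order centralizes at most $q^3$ elements of $Q$, by the list of centralizers in \cite{Shinoda}. Each of these two kinds of element thus excludes a proportion less than $1/q$ of $Q$. This settles $q=2$.

For each prime $r$ dividing $\log_2q$, there are at most $|L|$ further subgroups of order $r$. Each centralizes $|Q|^{1/r}$ elements, and $r\geq3$. These exclude a proportion at most $q^{-2/3}$ for each $r$, and at most $1/4$ in total. Hence $u$ exists for $q\geq8$ as well.
\end{proof}

\subsection{The kernel on the fibers}
For the rest of this section $q$ is large.

\begin{proposition}\label{prop:kernel}
Let $G$ be $G_2(q)$, $F_4(q)$, $E_8(q)$, or $E_6(q)$ with $q\not\equiv1\pmod3$. Then every maximal subgroup $M$ of $G$ satisfies $(B_3)$.
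\end{proposition}

\begin{proof}
Suppose that $(B_3)$ fails. Here $G=\tG$. By Proposition~\ref{prop:ordinary} and Lemma~\ref{lem:basic}, the subgroup $M$ is special or parabolic. In both cases Lemma~\ref{lem:transport} applies. If $M$ is special, use the three points given by Lemma~\ref{lem:special}, with $t=a$ and the trivial $p$-subgroup.

If $M$ is parabolic, let $A$ be the subgroup of type $A_1(q)$ that defines the standard line through $x_1$. Take $t\in A\setminus M$, and take $x_3$ on this line distinct from $x_1$ and $x_2$. The stabilizer $Y$ of the line is parabolic, $O_p(Y)\leq M$, and $A$ is normal in a Levi subgroup of $Y$. An element fixing $x_1,x_2,x_3$ lies in $Y$ and is trivial on the line. Its Levi component therefore centralizes $A$, so its commutator with $t$ lies in $O_p(Y)$.

Thus $N$ is central or $|B|$ is a power of $p$. Let $w\in G$ represent the $(h/3)$th power of a Coxeter element, where $h$ is the Coxeter number. No exponent of $W$ is divisible by $3$, so $(\bar G,w)$ is admissible. Apply Proposition~\ref{prop:descent} to $K$. By Lemma~\ref{lem:basic}, the resulting group $S$ is transitive on $B$.

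Since $q$ is large, no component of $R$ has a proper subgroup of $p$-power index \cite{Guralnick}. The orbits on $B$ of a subnormal subgroup of $S$ have length dividing $|B|$. If $|B|$ were a power of $p$, then $R$ would act trivially and the $p'$-group $S/R$ would be transitive. This is impossible. Hence $N$ is central, of prime order $r\neq p$.

Let $\sigma$ generate $N$, and choose $g$ as in Lemma~\ref{lem:basic}(ii). The homomorphism $\theta$ is trivial on the perfect group $R$. Therefore
\[\sigma^3=\theta(g\,g^a\,g^b)=1\qquad\text{and}\qquad\sigma^{q-1}=\theta(g^{q-1})=1.\]
So $r=3$ divides $q-1$, and $G\neq E_6(q)$.

Now $-1\in W$, so every simple $\overline{\FF}_pG$-module is self-dual. Identify $\sigma$ with a primitive cube root of unity in $\overline{\FF}_p$. Let $V$ be a simple quotient of the module induced from $\theta$, with a nondegenerate invariant bilinear form. There is $0\neq v\in V$ with $vg=\theta(g)v$ for all $g\in K$. Choose $c\in G$ with $(v,vc^{-1})\neq0$. By Lemma~\ref{lem:basic}(ii), some element of $G$ multiplies both $v$ and $vc^{-1}$ by $\sigma$. Hence $\sigma^2=1$, a contradiction.
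\end{proof}

\subsection{Outer automorphisms}

\begin{theorem}\label{thm:g2f4e8}
For large $q$, the groups $G_2(q)$, $F_4(q)$ and $E_8(q)$ are totally $3$-closed.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:reduction} and~\ref{prop:kernel}, we need only verify $(A_3)$. We have $X=G\langle F_0\rangle$, where $F_0$ is a Steinberg endomorphism and $F_0^r=F$ for a prime $r$. The elements of order $r$ in $GF_0$ form one class $C$, and $|C|$ is within a constant factor of $|G|^{1-1/r}$.

Suppose that $M$ is ordinary. Almost all triples have trivial stabilizer in $G$. If such a triple is fixed by an element of $X\setminus G$, then it is fixed by an element of $C$. It therefore suffices to show that $|C|\pi^3=o(1)$, where $\pi=|C\cap N_X(M)|/|C|$ is the proportion of points fixed by $F_0$.

This is clear in case (a). In case (b), we claim that $|C\cap N_X(M)|\ll|C|^{4/7}$, which is enough. If $r\neq s$, these elements induce field or graph-field automorphisms of order $r$ on $M$, and there are $O(|M|^{1-1/r})$ of them. If $r=s\geq3$, there are at most $|M|\ll|C|^{1/2}$. If $r=s=2$, then $N_X(M)=M\times\langle F_1\rangle$, and $M$ has $O(|M|^{4/7})$ involutions. This proves the claim.

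In case (c), we may assume that $F_0$ normalizes $M$. It then stabilizes $\bar M$, which is determined by $M$ for large $q$. Its fixed points lie in $(\bar G/\bar M)^{F_0}$, so $\pi\ll|G:M|^{-(1-1/r)}$. The required estimate follows, since $3\dim(\bar G/\bar M)>\dim\bar G$ for every ordinary subgroup.

Suppose now that $M$ is special or parabolic. Then $F_0$ is a field automorphism, with fixed field of order at most $\sqrt q$. If $(A_3)$ fails, then $F_0$ preserves every $G$-orbit on triples. Every rational invariant of triples defined over $\FF_p$ then takes at most $\sqrt q$ values on $(G/M)^3$. If $M$ is special, we may assume that $\bar M=B_4$. The trace form on pairs of primitive idempotents takes all the values $c^2$ from the proof of Lemma~\ref{lem:special}, and there are too many of these.

Let $M$ be parabolic. It suffices to find a nonconstant invariant of bounded degree over $\FF_p$, since each of its level sets contains a proportion $O(1/q)$ of the triples. Represent points by highest weight vectors in the corresponding simple module $V$, which has a nondegenerate invariant bilinear form. Take $w$ as in Proposition~\ref{prop:kernel}, and let $v_0$ be a highest weight vector for $\bar T$.

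The vector $v_0\otimes v_0w\otimes v_0w^2$ is fixed by $\bar T$, so its $\bar G$-orbit is closed. Hence some homogeneous invariant $f$ on $V^{\otimes3}$, of degree $n>0$ and defined over $\FF_p$, is nonzero on it. An invariant from characteristic zero works for all but finitely many $p$, so $n$ is bounded. The function
\[\frac{\bigl((v_1,v_2)(v_2,v_3)(v_3,v_1)\bigr)^n}{f(v_1\otimes v_2\otimes v_3)^2}\]
is an invariant of triples of points. It is generically nonzero, and it vanishes at $(v_0,v_0w,v_0w^2)$ because no two of these weights are opposite. So it is nonconstant.
\end{proof}

\begin{lemma}\label{lem:e6}
Let $G=E_6(q)$ or ${}^2E_6(q)$, with $q$ large.
\begin{enumerate}
\item[\textup{(i)}] The subgroup $M=F_4(q)$ satisfies $(A_3)$.
\item[\textup{(ii)}] If $G=E_6(q)$ and $M=P_2$ or $P_4$, then some triple in $G/M$ is fixed by no element of $\tG\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
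For (i), identify $G/M$ with the $G$-class of $\gamma$. Let $\bar S\leq\bar T$ be the image of the diagonal torus of the group $\SL_3$ acting on $\Alb$. It is inverted by $\gamma$. For $t\in\bar S\cap G$, an automorphism fixing $\gamma$ and $\gamma^t$ centralizes $\gamma\gamma^t=t^2$.

Since $N_{\tG}(M)=M$, we have $X\tG=\tG\langle\phi\rangle$, where $\phi$ is $\gamma$ or a standard Steinberg endomorphism with $\phi^r=F$ for a prime $r$. If $(A_3)$ fails, then $(t^2)^\phi$ is $W$-conjugate to $t^2$ for every $t\in\bar S\cap G$. For each element of $W$, the resulting equation has $O(q)$ solutions. For a Steinberg endomorphism, the solutions form a finite subgroup of $\bar S$ of order $O(q^{2/r})$. For $\gamma$, they lie in a proper closed subgroup, because the eigenvalues on $\Alb$ show that a generic element of $\bar S$ is not conjugate to its inverse. This contradicts $|\bar S\cap G|\gg q^2$.

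For (ii), the points fixed by $\bar T$ correspond to the vectors of norm $2$, respectively $6$, in the root lattice. In the usual coordinates for a subsystem $A_5$, take
\[\varepsilon_1-\varepsilon_3,\ \ \varepsilon_2-\varepsilon_3,\ \ \varepsilon_4-\varepsilon_5,
\qquad\text{respectively}\qquad
\varepsilon_1+\varepsilon_2-2\varepsilon_j\quad(j=3,4,5).\]
If an element of $\bar G\gamma$ fixes the triple, then by conjugacy of maximal tori one such element normalizes $\bar T$. It acts as an element of $-W$, so every $W$-invariant of odd degree vanishes on the span of the three vectors. Both spans contain $(1,1,-2,1,-1,0)$. The sum of the fifth powers of the $27$ minuscule weights is $\pm\bigl(2\sum x_i^5-\sum_{i<j}(x_i+x_j)^5\bigr)$, which equals $\pm120$ at this vector. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:e6}
For large primes $p\equiv2\pmod3$, the group $E_6(p)$ is totally $3$-closed.
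\end{theorem}

\begin{proof}
Again only $(A_3)$ is needed, and $X=G\langle\gamma\rangle$. Lemma~\ref{lem:e6} covers the special and parabolic subgroups. Let $M$ be ordinary. As before, it suffices to show that almost no triples are fixed by a graph involution $g$. This is clear in case (a), and case (b) does not occur. In case (c), we need
\[3\dim\bigl(g^{\bar G}\cap N_{\bar G\langle\gamma\rangle}(\bar M)\bigr)<2\dim g^{\bar G},\]
where $\dim g^{\bar G}$ is $42$ or $26$.

Each component of the intersection is a symmetric space for $\bar M^\circ$, so its dimension is at most that of a Borel subgroup of $\bar M^\circ$. This bound is $22$, $20$ and $18$ for $A_1A_5$, $C_4$ and $D_4T_2$, and at most $15$ for the other ordinary subgroups. That settles the class of dimension $42$. An involution in the class of dimension $26$ inverts no torus of dimension greater than $2$. Symmetric spaces of rank at most $2$ for the three groups named have dimension at most $16$, and $3\cdot16<2\cdot26$.
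\end{proof}

\section{The totally $4$-closed groups}\label{sec:4closed}

In this section $G$ is ${}^3D_4(q)$, $E_6(q)$, ${}^2E_6(q)$ or $E_7(q)$. The first two results hold for every $q$.

\begin{lemma}\label{lem:cross}
If $M$ is parabolic, then it suffices to verify $(A_4)$ for $X\leq\tG$, and for $X\leq\tG\langle\gamma\rangle$ in the following cases: $M=P_2$ or $P_4$ in $E_6(q)$ or ${}^2E_6(q)$, and $M=P_2$ in ${}^3D_4(q)$.
\end{lemma}

\begin{proof}
If $\FF_{q^e}$ is not a prime field, take four points on a line whose cross-ratio generates it. An automorphism fixing these points induces the trivial automorphism of $\FF_{q^e}$. The cases listed are those that remain.
\end{proof}

\begin{proposition}\label{prop:minuscule}
Let $(G,M)$ be $(E_6(q),P_1)$, $(E_6(q),P_6)$ or $(E_7(q),P_7)$. Then $M$ satisfies $(A_4)$ and $(B_5)$. If $q$ is large, it satisfies $(B_4)$. Consequently, $k(G)\leq5$ for every simple exceptional group $G$.
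\end{proposition}

\begin{proof}
By \cite{BLS} and \cite[Theorem~1]{Burness}, every primitive almost simple group of exceptional type has a base of size at most $5$, except in these three cases. So all other maximal subgroups of all exceptional groups satisfy $(A_5)$ and $(B_5)$. The last assertion thus follows from the first, and we already know it for $F_4(q)$ and for $G_2(q)$ with $q\geq3$. Every action of $G_2(2)$ also induces a $5$-closed group, because its subgroup $\mathrm{PSU}_3(3)$ of index $2$ has base size at most $3$ in all faithful actions \cite[Section~4]{FGP}.

For $E_7(q)$, identify $Q$ with $\Alb$ and take $u=v=1\in\Alb$ in \eqref{eq:opposite}. Then $y^u$ is opposite $y$, and the stabilizer in $\tG$ is $D=F_4(q)$.

For $E_6(q)$, we may take the points to be the lines spanned by elements of rank one in $\Alb$. Use $e_1,e_2,e_3$ and the matrix with all entries $1$. A similarity fixing the first three points preserves the Peirce decomposition. If it also fixes the fourth, then a scalar multiple of it fixes $\Alb_0$ pointwise. So the stabilizer in $\tG$ is $D=G_2(q)$. The four points lie in one orbit of $\SL_3(q)$, which centralizes $D$.

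In both cases $D\leq G$, so $(A_4)$ follows from Lemma~\ref{lem:cross}. Lemma~\ref{lem:fiber}, with $L_0=L'$, gives $(B_5)$. For large $q$ it gives $(B_4)$, by Theorem~\ref{thm:g2f4e8}.
\end{proof}

We next consider the action on long root subgroups, whose stabilizer is $P_1$ in $E_7(q)$ and $P_2$ in the other groups. We use the following standard description; see \cite{Rohrle}. Let $\rho$ be the highest root, let $\beta$ and $\rho-\beta$ be long roots, and let $\bar C$ be the centralizer of the group $\SL_3$ that they generate. Then
\[Q/Z(Q)=\FF_q\oplus J\oplus J^*\oplus\FF_q,\]
where the outer summands belong to $\beta$ and $\rho-\beta$. The summands $J$ and $J^*$ lift to $\bar C$-invariant abelian subgroups of $\bar Q$. The space $J$ is $\FF_{q^3}$ for ${}^3D_4(q)$. It consists of the $3\times3$ matrices for $E_6(q)$, the hermitian $3\times3$ matrices for ${}^2E_6(q)$, and the alternating $6\times6$ matrices for $E_7(q)$. In the last three cases we fix an invertible base point $1\in J$ and use it to identify $J^*$ with $J$. Its stabilizer in $\bar C$ is $\PGL_3$ in type $E_6$ and $\mathrm{PSp}_6$ in type $E_7$.

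\begin{proposition}\label{prop:long}
Let $q$ be large and $G\neq{}^3D_4(q)$. The normalizer of a long root subgroup satisfies $(A_4)$ and $(B_4)$.
\end{proposition}

\begin{proof}
The vector $(1,0,0,1)$ is a sum of two highest weight vectors in only one way, so its stabilizer in $\bar L$ is $\bar C.2$. The outer coset acts on the lifts $x_\beta(1)x_{\rho-\beta}(1)x_\rho(t)$ by $t\mapsto c-t$, with $c=\pm1$. We can therefore choose a lift $u$ such that $C_{\bar L}(u)=\bar C$ and $y^u$ is opposite $y$. For $m\in J$, let $v$ be the product of the lifts of $1\in J$ and $m\in J^*$. Then $C_{\bar L}(u,v)$ is the centralizer of $m$ in $\PGL_3$ or $\mathrm{PSp}_6$.

Choose $m$ generating a cubic extension of $\FF_q$. The stabilizer $D=C_L(u,v)\leq L'$ is cyclic of odd order in type $E_6$, where $|Z(L')|\leq2$. It is $\PSL_2(q^3)$ in type $E_7$. Cyclic groups are totally $2$-closed \cite{AA}, and $k(\PSL_2(q^3))\leq4$ by \cite[Theorem~1.2]{FGP}. Lemma~\ref{lem:fiber} now gives $(B_4)$.

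We verify $(A_4)$ using Lemma~\ref{lem:cross}. In type $E_6$, choose $m$ regular nilpotent; this is possible in the hermitian case too. The stabilizer in $\tG$ is then a $p$-group, so it lies in $G$. For $E_6(q)$, graph automorphisms are excluded by Lemma~\ref{lem:e6}(ii).

For ${}^2E_6(q)$, take $x$ together with three long root subgroups of $L'$. These correspond to isotropic vectors $v_1,v_2,v_3$ of the natural module of $\SU_6(q)$. Choose them so that $(v_1,v_2)(v_2,v_3)(v_3,v_1)$ generates $\FF_{q^2}^\times/\FF_q^\times$. An element of $\tG\gamma$ fixing $x$ induces a semilinear map that inverts this invariant, so it cannot fix the quadruple.

It remains to treat $X=\tG$ for $E_7(q)$ with $q$ odd. Consider the parabolic subgroup $\bar P_4=\bar Q_4\bar L_4$, with $\bar L_4$ of type $A_1A_2A_3T_1$ and dimension $27$. The first level of $\bar Q_4$ is the faithful $\bar L_4$-module of pairs of $3\times4$ matrices. The pair $\bigl((I_3\,|\,0),(0\,|\,I_3)\bigr)$ is the image of a product $u_0$ of six root elements, whose roots form a simple system of type $A_4A_2$.

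Let $A=\SL_2(q)$ be the first factor of the Levi subgroup, and let $\tau$ be its central involution. It inverts all six root elements. Thus $v_0=\tau\tau^{u_0}\in\bar Q_4$ is regular unipotent in the subsystem subgroup $A_4A_2$. Its centralizer in $\bar G$ is connected of dimension $27$ \cite[Table~22.1.2]{LSbook}. Since $\dim C_{\bar P_4}(v_0)\geq\dim\bar L_4=27$, this centralizer lies in $\bar P_4$.

Take distinct root subgroups $U_1,U_2,U_3$ of $A$, and let $g\in\tG$ normalize $U_1$, $U_2$, $U_2^{u_0}$ and $U_3^{u_0}$. Then $g$ normalizes $A$ and $A^{u_0}$, so it centralizes $v_0$ and lies in $\bar P_4$. Its Levi component normalizes $U_1,U_2,U_3$, and hence centralizes $A$. That component also fixes the pair $\bigl((I_3\,|\,0),(0\,|\,I_3)\bigr)$, whose only endomorphisms as a Kronecker module are scalars. So the Levi component is trivial. Thus $g$ is a $p$-element and lies in $G$.
\end{proof}

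\begin{proposition}\label{prop:other}
Let $q$ be large. Every maximal parabolic subgroup of $G$ not covered by Propositions~\ref{prop:minuscule} and~\ref{prop:long} satisfies $(A_4)$ and $(B_4)$.
\end{proposition}

\begin{proof}
We first show that a generic quadruple has trivial stabilizer in $\bar G$. By \cite[Theorems~4 and~6]{BGS}, this holds for $P_2$ in $D_4$, for $P_3,P_4,P_5$ in $E_6$, and for $P_2,\dots,P_6$ in $E_7$. It therefore also holds for $P_{3,5}$ in $E_6$.

In the two remaining cases we use \eqref{eq:opposite}. For $P_{1,3,4}$ in $D_4$, the first level of $\bar Q$ consists of triples of vectors in a plane. Three pairwise independent vectors have trivial stabilizer in $\bar L$. For $P_{1,6}$ in $E_6$, the first level is $\OO\oplus\OO$, with generic stabilizer $G_2$. As a $G_2$-variety, $\bar Q$ is $\OO^3$, and three generic octonions generate $\OO$. So $C_{\bar L}(u,v)$ is generically trivial.

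This proves $(B_4)$, and also $(A_4)$ when $X\leq\tG$. By Lemmas~\ref{lem:cross} and~\ref{lem:e6}(ii), two cases with graph automorphisms are left.

For $P_2$ in ${}^3D_4(q)$, the lines through $x$ in the generalized hexagon form $\PP^1(\FF_{q^3})$. Take four of them with cross-ratio outside $\FF_q$, and a point other than $x$ on each. These points determine $x$, so no graph automorphism fixes them.

For $P_4$ in ${}^2E_6(q)$, the first level consists of pairs of $3\times3$ matrices, and $\bar L\langle\gamma\rangle$ acts faithfully on it. Generic $u,v$ give pairs that we may write as $(1,m_1)$ and $(m_2,m_3)$. An element fixing both preserves the two determinantal binary cubics up to scalars, so its $\GL_2$-component is scalar. It is then an automorphism or antiautomorphism of the matrix algebra fixing $m_1,m_2,m_3$. These matrices generate the algebra, and $\tr(m_1m_2m_3)\neq\tr(m_3m_2m_1)$. Hence the element is trivial.
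\end{proof}

\begin{theorem}\label{thm:four}
For large $q$, the groups ${}^3D_4(q)$, $E_6(q)$, ${}^2E_6(q)$ and $E_7(q)$ are totally $4$-closed.
\end{theorem}

\begin{proof}
The parabolic subgroups were treated above. If $M$ is ordinary, then $G/M$ has a base of size $3$ by Proposition~\ref{prop:ordinary}. Since $|X:G|$ is prime, one more point gives a base for $X$. If $M=F_4(q)$ is special, then $(A_4)$ holds by Lemma~\ref{lem:e6}(i), and $G/M$ has a base of size $4$ by \cite[Theorem~7]{BGS}. Now apply Lemma~\ref{lem:basic} and Proposition~\ref{prop:reduction}.
\end{proof}

\section{Lower bounds and the proof of the main theorem}\label{sec:negative}

In this section $q$ is arbitrary. We use one consequence of the Bruhat decomposition. Fix an apartment containing the point $x$, with stabilizer $QL$. Every point can be moved by $Q$ into the $L$-orbit of a point of the apartment, and each such $L$-orbit is a flag variety of $L$.

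\begin{proposition}\label{prop:lower1}
The action of $E_6(q)$ on the cosets of $P_1$ is not $3$-closed if $q$ is not prime or $q\equiv1\pmod3$. The action of $E_7(2^f)$ on the cosets of $P_7$ is not $3$-closed if $f>1$.
\end{proposition}

\begin{proof}
Identify the points of the apartment with minuscule weights. Any two flags of $L$ lie in a common apartment, so every triple is conjugate to one of the form $(x,y,z^u)$, with $x,y,z$ weights and $u\in Q$. The group $Q$ is abelian. Removing the root elements that fix $y$ or $z$, we may assume that $u$ is supported on
\[\Sigma=\{\alpha:(\alpha,x)=1,\ (\alpha,y)=(\alpha,z)=-1\}.\]

We now eliminate as in \cite{RRS}. Let $\beta_1$ occur in $u$. If $\alpha\in\Sigma\setminus\{\beta_1\}$ is not orthogonal to $\beta_1$, then $\alpha-\beta_1$ is a root orthogonal to $x,y,z$. Conjugation by its root subgroup removes $\alpha$ from $u$, and otherwise changes only coefficients of roots orthogonal to $\beta_1$. Repeating this, we obtain $u=\prod_{i=1}^m x_{\beta_i}(t_i)$ with pairwise orthogonal $\beta_i$. Here $m\leq2$ for $E_6$ and $m\leq3$ for $E_7$. These roots form a simple system of a Levi subsystem, so the split torus of $\tG$ makes every $t_i$ equal to $1$.

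Thus every $\tG$-orbit on triples contains a triple fixed by all field automorphisms. If $\tG=G$, these automorphisms lie in the $3$-closure. Otherwise $G=E_6(q)$ with $q\equiv1\pmod3$. The $\beta_i$ then lie in a subsystem $D_5$, so they are orthogonal to a minuscule cocharacter $\lambda$. The group $\lambda(\FF_q^\times)$ fixes the triple and covers $\tG/G$. Hence $\tG$ lies in the $3$-closure.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $U_1,U_2$ be maximal totally singular subspaces of a finite hyperbolic quadratic or skew-hermitian space, and let $E$ be totally singular. There are a hyperbolic basis $e_i,f_i$ and a set $I$ of indices such that
\[U_1=\langle e_i:\text{all }i\rangle,\qquad U_2=\langle e_i,f_j:i\in I,\ j\notin I\rangle,\]
and $E$ is spanned by basis vectors and vectors $e_i\pm f_j$ with $i,j\notin I$. The sets $\{i,j\}$ that occur are equal or disjoint, and $i\neq j$ in the quadratic case.
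\end{lemma}

\begin{proof}
Put $U_0=U_1\cap U_2$. A complement of $E\cap U_0^\perp$ in $E$, together with a dual subspace of $U_0$, splits off as an orthogonal summand. So assume that $E\leq U_0^\perp$. Choose a complement of $U_0$ in $U_0^\perp$ containing a complement of $E\cap U_0$ in $E$. This reduces us to the case $U_0=0$.

Take a basis $u_s+u_s'$, with $u_s\in U_1$ and $u'_s\in U_2$, of a complement of $(E\cap U_1)\oplus(E\cap U_2)$ in $E$. The matrix $\bigl((u_s,u_t')\bigr)$ is alternating or hermitian, and we put it in standard form. Extend the $u_s$ by a basis of $E\cap U_1$, and the $u'_s$ by a basis of $E\cap U_2$. The pairing of these two independent lists has at most one nonzero entry, equal to $\pm1$, in each row and column. Up to signs, they therefore extend to dual bases of $U_1$ and $U_2$.
\end{proof}

\begin{proposition}\label{prop:lower2}
Let $G$ be ${}^3D_4(q)$, ${}^2E_6(q)$, or $E_7(q)$ with $q$ odd. The action of $G$ on long root subgroups is not $3$-closed.
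\end{proposition}

\begin{proof}
For the twisted groups we show that every triple has a $G$-conjugate fixed by $\gamma$. Note that $\gamma$ centralizes every long root subgroup in the standard apartment of $G$. For $E_7(q)$ we show that every triple is fixed by the image of a minuscule cocharacter over $\FF_q$. Then $\gamma$, respectively $\tG$, lies in the $3$-closure.

Suppose that the triple is pairwise opposite, and write it as $(x,y,y^u)$. The $L$-module $Q/Z(Q)$ is irreducible. If $u\notin Z(Q)$, we may therefore assume that its image has nonzero first coordinate. A unipotent element of $L$ then clears the second coordinate. So in all cases we may assume that the image is $(c,0,m,d)$.

For ${}^3D_4(q)$, the torus moves $m$ into $\FF_q$, and then $u\in G_2(q)$. For the other groups, $\SL_3(q^2)$ or $\SL_6(q)$ makes $m$ diagonal, respectively block diagonal. Then the triple lies in a subsystem subgroup $D_4(q)$ generated by long root subgroups of the apartment. This subgroup is centralized by $\gamma$ in ${}^2E_6(q)$, and by a minuscule cocharacter in $E_7(q)$.

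Suppose now that two members $x_1,x_2$ of the triple are not opposite. In an apartment containing them, there is a point $x$ equal to or collinear with each. Write $G_x=QL$. The group $Q$ stabilizes every line through $x$, so we may assume that the third member $z$ lies in the $L$-orbit of a point of the standard apartment. We obtain three flags of $L$: two from lines through $x$ containing $x_1$ and $x_2$, and one, possibly empty, that determines $z$ in its $L$-orbit. It suffices to fix the two lines pointwise and to fix the third flag.

For ${}^3D_4(q)$, the flags are points of $\PP^1(\FF_{q^3})$, on which $L$ induces $\PGL_2(q^3)$. We move them into $\PP^1(\FF_q)$, and then the triple lies in $G_2(q)$.

In the other cases, $L'$ has type $\SU_6(q)$ or $\Omega_{12}^+(q)$. The two lines correspond to maximal totally singular subspaces $U_1,U_2$, of the same family in the orthogonal case. The third flag is a totally singular subspace $E$. Choose a basis as in Lemma~\ref{lem:normal}.

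For ${}^2E_6(q)$, the group $L$ induces the projective isometries whose determinant is a cube in the group of order $q+1$. We may multiply $e_1,f_1$, and also $e_j,f_j$ if $1$ is paired with $j$, by a scalar $\mu$ of norm one. This preserves the normal form and changes the determinant by $\mu^2$ or $\mu^4$. So, after conjugating in $L$, the basis is the standard one, on which $\gamma$ acts by conjugating coordinates. Now $\gamma$ fixes $E$. Each of the two lines is spanned by two root subgroups of the apartment, so $\gamma$ fixes it pointwise.

For $E_7(q)$, both $I$ and its complement have even size. Choose $\lambda=\frac12\sum_{i=1}^6\pm\varepsilon_i$ with equally many signs of each kind on $I$ and on its complement, and with opposite signs on each pair $\{i,j\}$. It has three minus signs, so it is a weight of the half-spin module not containing the weight $\frac12\sum\varepsilon_i$ of $U_1$. Thus $\lambda$ is a minuscule cocharacter of $\bar G$. It is orthogonal to $\rho$ and to the weights of $U_1$ and $U_2$, so it fixes both lines pointwise. It also fixes $E$, which is spanned by eigenvectors.
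\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{main}}]
We have $k(G)\geq3$ by \cite{AIPT}. If $\kappa(G)=4$, then $k(G)\geq4$ by Propositions~\ref{prop:lower1} and~\ref{prop:lower2}. Proposition~\ref{prop:minuscule} gives $k(G)\leq5$. This proves (1), and (2) follows from Theorem~\ref{thm:ree}. The upper bounds needed for (3) are Theorems~\ref{thm:ree}, \ref{thm:g2f4e8}, \ref{thm:e6} and~\ref{thm:four}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} A. Abdollahi and M. Arezoomand, \emph{Finite nilpotent groups that coincide with their $2$-closures in all of their faithful permutation representations}, J. Algebra Appl. \textbf{17} (2018), 1850065.

\bibitem{AIPT} M. Arezoomand, M. A. Iranmanesh, C. E. Praeger and G. Tracey, \emph{Totally $2$-closed finite groups with trivial Fitting subgroup}, Bull. Math. Sci. \textbf{14} (2024); arXiv:2111.02253.

\bibitem{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, 2013.

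\bibitem{Burness} T. C. Burness, \emph{On base sizes for almost simple primitive groups}, J. Algebra \textbf{516} (2018), 38--74.

\bibitem{BGS} T. C. Burness, R. M. Guralnick and J. Saxl, \emph{On base sizes for algebraic groups}, J. Eur. Math. Soc. \textbf{19} (2017), 2269--2341.

\bibitem{BLS} T. C. Burness, M. W. Liebeck and A. Shalev, \emph{Base sizes for simple groups and a conjecture of Cameron}, Proc. Lond. Math. Soc. \textbf{98} (2009), 116--162.

\bibitem{FGP} S. D. Freedman, M. Giudici and C. E. Praeger, \emph{Total closure for permutation actions of finite nonabelian simple groups}, Monatsh. Math. \textbf{203} (2024); arXiv:2206.02347.

\bibitem{GYZ} T. Gong, Y. Yang and M. R. Zeng, \emph{Total $3$-closure for projective special linear groups}, arXiv:2608.17878.

\bibitem{Guralnick} R. M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.

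\bibitem{HLS} C. Hering, M. W. Liebeck and J. Saxl, \emph{The factorizations of the finite exceptional groups of Lie type}, J. Algebra \textbf{106} (1987), 517--527.

\bibitem{Kourovka} E. I. Khukhro and V. D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{LSsurvey} M. W. Liebeck and G. M. Seitz, \emph{A survey of maximal subgroups of exceptional groups of Lie type}, Groups, combinatorics and geometry (Durham, 2001), World Scientific, 2003, 139--146.

\bibitem{LSbook} M. W. Liebeck and G. M. Seitz, \emph{Unipotent and nilpotent classes in simple algebraic groups and Lie algebras}, Amer. Math. Soc., 2012.

\bibitem{PS} C. E. Praeger and J. Saxl, \emph{Closures of finite primitive permutation groups}, Bull. London Math. Soc. \textbf{24} (1992), 251--258.

\bibitem{RRS} R. Richardson, G. R\"ohrle and R. Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. \textbf{110} (1992), 649--671.

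\bibitem{Rohrle} G. R\"ohrle, \emph{On extraspecial parabolic subgroups}, Contemp. Math. \textbf{153} (1993), 143--155.

\bibitem{Shinoda} K. Shinoda, \emph{The conjugacy classes of the finite Ree groups of type $(F_4)$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 1--15.

\bibitem{SV} T. A. Springer and F. D. Veldkamp, \emph{Octonions, Jordan algebras and exceptional groups}, Springer, 2000.

\bibitem{Wielandt} H. Wielandt, \emph{Permutation groups through invariant relations and invariant functions}, Lecture notes, Ohio State University, 1969.

\end{thebibliography}

\end{document}
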